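# Maximal sets of mutually orthogonal Latin squares exist for all large orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $k\ge2$ and all sufficiently large $n$ there is a set of $k$ mutually orthogonal Latin squares of order $n$ that cannot be extended to a set of $k+1$. For $k\ge4$ and all sufficiently large $n$, the squares can be chosen so that every common partial transversal misses $\Omega((\log n)^{k-3})$ rows. So the analogue of the Ryser–Brualdi–Stein conjecture for four or more orthogonal squares fails at every large order, by an unbounded amount.

## 1. Introduction

A set of $k$ mutually orthogonal Latin squares (MOLS) of order $n$ is *maximal* if it is not contained in a set of $k+1$ MOLS. A *common partial transversal* is a set of cells, no two of which share a row, a column, or a symbol in any of the squares. It is a *common transversal* if it has $n$ cells. A set of MOLS can be extended if and only if it has $n$ disjoint common transversals.

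### Previous results

It is a long-standing problem to determine the pairs $(k,n)$ for which a maximal set of $k$ MOLS of order $n$ exists.

- For $k=1$, such sets exist for all $n>3$. This was completed by Evans [9] and by Wanless and Webb [14].
- For $k=2$, Danziger, Wanless and Webb [6] proved existence for all $n>6$, except possibly when $n$ is twice a prime $p\ge11$.
- For $k\ge3$, constructions are known for special families of parameters; see Bruck [2], Drake, van Rees and Wallis [7], and the summary in [5]. Egan and Wanless [8] describe the knowledge in this range as "quite patchy".

To my knowledge, existence for all large $n$ was not known for any $k\ge2$.

For partial transversals, Montgomery [13] proved that every Latin square of large order $n$ has one of size $n-1$. For fixed $k\ge2$, any $k$ MOLS have a common partial transversal of size $n-O(n^{1-1/(k+1)-\eta})$ for some $\eta=\eta(k)>0$. This follows from Kang, Kühn, Methuku and Osthus [10], who improved a bound of Alon, Kim and Spencer [1]. I know of no earlier example, for any fixed $k$, that rules out a bound of $n-O(1)$.

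### New results

**Theorem 1.** *Let $k\ge2$. For all sufficiently large $n$ there are $k$ MOLS of order $n$ with at most*
$$\Bigl(1-\frac1{(k+1)^2}\Bigr)n+O_k(1)$$
*pairwise disjoint common transversals. In particular, a maximal set of $k$ MOLS of order $n$ exists for every $n\ge n_0(k)$.*

**Theorem 2.** *Let $k\ge4$. There is $c_k>0$ such that, for all sufficiently large $n$, there are $k$ MOLS of order $n$ in which every common partial transversal has at most*
$$n-c_k(\log n)^{k-3}$$
*cells.*

The proofs use a decomposition theorem of Keevash, and we do not estimate the thresholds for $n$.

### The method

Put $K=k+2$. A set of $k$ MOLS of order $n$ is equivalent to a *transversal design* $\mathrm{TD}(K,n)$. This is a decomposition of the complete $K$-partite graph with parts of size $n$ into $K$-cliques, called *blocks*. Common partial transversals correspond to sets of disjoint blocks.

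Let $f$ map the points to an abelian group. Write $\Delta(B)=\sum_{x\in B}f(x)$ for a block $B$, and let $\tau=\sum_x f(x)$. Every set $\mathcal M$ of disjoint blocks satisfies
$$\tau=\sum_{B\in\mathcal M}\Delta(B)+\sum_{x\text{ uncovered}}f(x).\tag{1}$$
This is a form of the *Delta lemma* [9, 14]. It rules out a transversal if $\Delta$ vanishes identically and $\tau\ne0$.

That can happen only when $\gcd(n,k+1)>1$, a restriction that goes back to Bruck [2]. Indeed, if $\Delta\equiv0$, then summing over all blocks gives $n\tau=0$. Summing over the blocks through each point of one fixed block gives $(K-1)\tau=0$.

To reach all orders we use the key idea of Cavenagh and Wanless [3]. They showed that the obstruction survives arbitrary changes in a few rows, because a transversal contains too few of the changed entries for their $\Delta$-values to reach $\tau$.

In Theorem 1 we arrange that fewer than $n$ blocks have $\Delta\ne0$. In Theorem 2 we replace the absolute value used in [3] by the coset weight for the dual of a Reed–Muller code. We take $\tau$ of large weight $t$, and arrange that all blocks with $\Delta\ne0$ meet a set of $O(\sqrt t)$ points.

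Throughout, $K\ge4$ is fixed, **$p$ is a prime dividing $K-1$**, and $F$ is a fixed finite field of characteristic $p$. We write $q=|F|$ and fix a nontrivial additive character $\psi$ of $F$. We use the theorem of Chowla, Erdős and Straus [4] that a $\mathrm{TD}(K,u)$ exists for all $u\ge u_0(K)$.

## 2. A decomposition lemma

Suppose that each vertex of a graph $G$ has a *type* in a finite set $T$, and that adjacent vertices have different types. Let $w(G)$ be the vector counting the edges of $G$ with each pair of types. Let $\nu_G(x)\in\mathbb Z^T$ count the neighbours of $x$ of each type.

We use the following special case of [12, Theorem 3.2], which is itself a case of [11, Theorem 7.8].

**Theorem K (Keevash).** *Let $H$ be a fixed graph with types in $T$, in which every type occurs. Let $I$ be the set of pairs of types occurring on its edges. There is $\xi>0$ such that the following holds for large $m$. Let $G$ be a graph with between $m/2$ and $2m$ vertices of each type, all of whose edges have their pair of types in $I$. Suppose that:*

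1. *each vertex is adjacent to all but at most $\xi m$ of the vertices with which it forms a pair of types in $I$;*
2. *$w(G)$ is an integer multiple of $w(H)$;*
3. *each $\nu_G(x)$ is an integer combination of the vectors $\nu_H(x')$ with $x'$ of the same type as $x$.*

*Then $G$ decomposes into type-preserving copies of $H$.*

Condition 1 implies the density and typicality hypotheses in [12]. Conditions 2 and 3 are the divisibility conditions for the empty set and for vertices. The divisibility condition for pairs is automatic.

A *template* consists of a finite set of types $T=T_1\sqcup\dots\sqcup T_K$ and a family $\mathcal A$ of *allowed sets* covering $T$, each containing one type from each part $T_i$. A pair of types is *admissible* if it lies in an allowed set. We require that all admissible pairs lie in the same number $\lambda$ of allowed sets.

Regard each $A\in\mathcal A$ as a clique. Define the lattices
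$$\Lambda=\langle w(A):A\in\mathcal A\rangle_{\mathbb Z},\qquad \Lambda_y=\langle \nu_A(y):y\in A\in\mathcal A\rangle_{\mathbb Z}\quad(y\in T).$$
A graph is *$(m,\eta)$-full* if its edges have admissible pairs of types, it has $(1\pm\eta)m$ vertices of each type, and each vertex misses at most $\eta m$ of its admissible edges.

**Lemma 3.** *For each template there is $\eta>0$ such that the following holds for large $m$. Let $G$ be $(m,\eta)$-full. Suppose that $w(G)\in\Lambda$, and that $\nu_G(x)\in\Lambda_y$ whenever $x$ has type $y$. Then $G$ decomposes into $K$-cliques whose sets of types are allowed.*

*Proof.* Let $H$ be the vertex-disjoint union of one clique for each $A\in\mathcal A$. Then $w(H)$ equals $\lambda$ on every admissible pair.

Put $\mu=\lfloor m^2/\lambda\rfloor$. The vector $w(G)-\mu w(H)$ lies in the fixed lattice $\Lambda$ and has entries $O(\eta m^2)$. Hence it equals $\sum_A b_Aw(A)$ for integers $b_A$ with $b:=\max|b_A|=O(\eta m^2)$.

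Greedily remove $b+b_A$ edge-disjoint cliques of each type set $A$, never choosing a vertex already used at least $\sqrt\eta\,m$ times. At every stage this rule forbids $O(\sqrt\eta\,m)$ vertices, and each vertex misses $O(\sqrt\eta\,m)$ admissible edges. For small $\eta$ the next clique can therefore be chosen one vertex at a time.

The remaining graph $G'$ has $w(G')=(\mu-b)w(H)$, and its neighbour vectors still lie in the lattices $\Lambda_y$. For small $\eta$, Theorem K applies to $G'$. ∎

We need some terminology for checking the lattice conditions.

- A vector $w$ on admissible pairs is *balanced* if, for each $i$ and $y\in T_i$, the sum $\sum_{y'\in T_j}w(y,y')$ is the same for all $j\ne i$.
- For $y\in T_i$, a vector supported on the types admissible with $y$ is *$y$-balanced* if it has the same total on each $T_j$ with $j\ne i$.
- A graph is *balanced* if each vertex has equally many neighbours in each of the other parts.

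If $G$ is balanced, then so are $w(G)$ and all the vectors $\nu_G(x)$.

## 3. The zero-sum template and Theorem 1

The *zero-sum template* has types $(i,c)\in[K]\times F$, where $i$ is the part and $c$ is the *label*. The set $\{(i,c_i):i\in[K]\}$ is allowed when $\sum c_i=0$. Each pair of types in different parts lies in $q^{K-3}$ allowed sets.

In a balanced graph with these types, let $c(x)$ be the label of $x$, and let $D(x)$ be the number of its neighbours in any one other part. The *defect* of $x$ is
$$\operatorname{def}(x)=D(x)c(x)+\sum_{x'\sim x}c(x')\in F.$$
For a balanced vector $w$ and a vector $\alpha\in F^K$ with support contained in $\{i,j\}$, put
$$\widehat w(\alpha)=\sum_{c,c'}w\bigl((i,c),(j,c')\bigr)\,\psi(\alpha_ic+\alpha_jc').$$
Because $w$ is balanced, this does not depend on the choice of $\{i,j\}$.

**Lemma 4.** *The following hold for the zero-sum template.*

*(a) If $G$ is balanced and $x$ has type $y$ and defect $0$, then $\nu_G(x)\in\Lambda_y$.*

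*(b) There is a positive integer $N$ such that every balanced vector $w$ with entries divisible by $N$ lies in $\Lambda$, provided that $K\ge5$, or that $K=4$ and*
$$\widehat w(a,a,0,0)=\widehat w(0,0,-a,-a)\tag{2}$$
*for all $a\ne0$ and all orderings of the four parts.*

*Proof.* (a) Let $y=(i,c)$. For $j\ne i$, let $h_j(a)$ be the image of the basis vector $(j,a)$ in $\mathbb Z^T/\Lambda_y$. There are at least three parts other than $i$. Comparing two allowed sets through $y$ that differ only in parts $j$ and $l$ therefore gives
$$h_j(a)+h_l(b)=h_j(a+b)+h_l(0).$$
Thus $\theta(a)=h_j(a)-h_j(0)$ is additive and independent of $j$. Any allowed set through $y$ now gives $\sum_{j\ne i}h_j(0)=\theta(c)$. Hence the image of $\nu_G(x)$ is $\theta(\operatorname{def}(x))=0$.

(b) Let $C=\{c\in F^K:\sum c_i=0\}$. The characters $\psi(\alpha\cdot c)$ and $\psi(\alpha'\cdot c)$ agree on $C$ exactly when $\alpha-\alpha'$ is a constant vector. For distinct $\alpha,\alpha'$ with supports of size at most two, this happens only when $K=4$ and they form a pair as in (2).

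So, under our hypotheses, there is $\mu:C\to\mathbb C$ with $\sum_c\mu(c)\psi(\alpha\cdot c)=\widehat w(\alpha)$ for all such $\alpha$. By Fourier inversion, the two-coordinate marginals of $\mu$ are given by $w$. Thus $w$ lies in the complex span of $\Lambda$, and hence in its rational span. Take $N$ to be the index of $\Lambda$ in the lattice of integer vectors of that span. ∎

We always take $N$ to be a multiple of $p$, and we put $L=(K-1)N$.

The next device cancels defects. Let $n$ be an integer, and let $U$ be a set containing $m'$ vertices of each type, where $L\mid m'$. A *repair system* for $U$ is a family of edge-disjoint $K$-cliques with the following properties.

- Each clique consists of a *body* of $K-1$ vertices of $U$ with a common label $c\ne0$, and a *helper* with label $nc$ in the remaining part.
- The bodies partition the vertices of $U$ with nonzero label.
- The number of times each vertex serves as a helper is divisible by $p$.

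Counting vertices in each part shows that, for each $c\ne0$ and each $j$, exactly $m'/(K-1)$ bodies have label $c$ and omit part $j$.

**Lemma 5.** *Deleting the edges of a repair system from a balanced graph $G$ preserves balance and preserves $w(G)$ modulo $N$. It subtracts $n\,c(x)$ from the defect of each $x\in U$ and changes no other defect.*

*Proof.* Deleting a $K$-clique preserves balance, and $N$ divides $m'/(K-1)$. Deleting a clique also subtracts its label sum from the defect of each of its vertices. For a clique with body label $c$, that sum is $(K-1)c+nc=nc$, which is the label of the helper. The contributions to a vertex in its role as helper are therefore all equal, and they cancel in characteristic $p$. ∎

### Proof of Theorem 1

Take $F=\mathbb F_p$. Write $n=pm+u$, where $L\mid m$ and $u_0\le u<u_0+pL$. Each part consists of $m$ *bulk* points of each label, together with $u$ *hole* points labelled $1,0,\dots,0$. The sum of all labels is $\tau=K=1$ in $F$.

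Place any $\mathrm{TD}(K,u)$ on the hole points. Let $G$ be the graph of the remaining pairs of points in different parts. It is balanced. If $u_c$ is the number of hole points with label $c$ in a part, then
$$w(G)\bigl((i,c),(j,c')\bigr)=m^2+m(u_c+u_{c'}),\tag{3}$$
which is divisible by $N$. Hole points have defect $0$. A bulk point with label $c$ has defect $nc+(K-1)=nc$.

We now construct a repair system for the bulk. Partition the bulk points with nonzero label into bodies, with $m/(K-1)$ bodies for each label and omitted part. Group the bodies into *batches* of $p$ with the same label and omitted part. Fewer than $m/3$ batches omit any given part.

Give each batch in turn a bulk helper of the required type, using distinct helpers for distinct batches. In making this choice, also avoid the points of any earlier batch whose helper lies in the current batch. This extra rule excludes only $O(1)$ points, so a choice is always available.

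The resulting cliques are edge-disjoint. The bodies are disjoint, so it is enough to consider an edge from a body vertex $x$ to its helper $x'$. This edge lies in no body, because the only body containing $x$ omits the part of $x'$. It occurs only once with $x$ as the body vertex. The extra rule prevents it from occurring with the roles reversed.

Delete these cliques to obtain $G'$. By Lemma 5, $G'$ is balanced, all its defects vanish, and $N$ divides $w(G')$.

If $K=4$, then (2) also holds. The vector (3) contributes zero to both sides. The repair cliques contribute equally to both sides, because their multiset of label vectors is invariant under negation and under permutations of the parts.

Each vertex misses $O(1)$ admissible edges in $G'$. By Lemmas 3 and 4, $G'$ decomposes into cliques with label sum zero.

We have built a $\mathrm{TD}(K,n)$ in which the number of blocks with nonzero label sum is at most
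$$u^2+\frac{(p-1)Km}{K-1}\le\Bigl(1-\frac1p\Bigr)\frac{K}{K-1}\,n+O(1)\le\Bigl(1-\frac1{(K-1)^2}\Bigr)n+O(1),$$
where we used $p\le K-1$. Since $\tau\ne0$, equation (1) shows that every transversal contains one of these blocks. ∎

## 4. The line template

From now on $K\ge6$ and $d=K-4$. Choose $F$ of characteristic $p$ with $q\ge2^K$.

The *line template* has types $(i,z,c)\in[K]\times F\times F$, where $i$ is the part, $z$ the *site* and $c$ the label. The set $\{(i,z_i,c_i):i\in[K]\}$ is allowed when its sites are distinct and
$$\sum_{i=1}^Kc_iP(z_i)=0\quad\text{for all }P\in F[X]\text{ of degree at most }d.\tag{4}$$
Fix distinct sites. By the Vandermonde determinant, any three labels may be prescribed freely, and they determine the rest. So two types are admissible exactly when their parts differ and their sites differ, and all admissible pairs lie in equally many allowed sets.

Write $[j,z,c]$ for the basis vectors of $\mathbb Z^T$.

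**Lemma 6.** *Let $y=(i,z_0,c_0)$. Then $\Lambda_y$ contains:*

*(a) the vector $\sum_{j\ne i}\bigl([j,z,c]-[j,z,0]\bigr)$, for every $z\ne z_0$ and $c\in F$;*

*(b) every $y$-balanced vector with entries divisible by $p$.*

*Proof.* For $j\ne i$ and $z\ne z_0$, let $h_j(z,c)$ be the image of $[j,z,c]$ in $\mathbb Z^T/\Lambda_y$. Write $\partial_a$ for the difference operator in the label, so that $\partial_ah_j(z,c)=h_j(z,c+a)-h_j(z,c)$. We first show that all second differences vanish.

Fix distinct sites $z_j\ne z_0$ for the $d+3$ parts $j\ne i$. The label vectors that complete $y$ to an allowed set form a coset of
$$C'=\Bigl\{u:\sum_{j\ne i}u_jP(z_j)=0\text{ whenever }\deg P\le d\Bigr\}.$$
Any two coordinates of a vector in $C'$ may be prescribed freely. The function $\sum_{j\ne i}h_j(z_j,c_j)$ vanishes on the coset. Hence, for $c$ in the coset and $u^1,\dots,u^D\in C'$,
$$\sum_{j\ne i}\partial_{u^1_j}\cdots\partial_{u^D_j}h_j(z_j,c_j)=0.\tag{5}$$

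Fix $j$. For each of the other $d+2$ coordinates, choose a vector of $C'$ that vanishes there and has an arbitrary value at $j$. Then (5) shows that all differences of order $d+2$ of every $h_j(z,\cdot)$ vanish.

We now descend. Suppose that all differences of order $D+1$ vanish, where $D\ge2$. Then
$$B_{j,z}(a_1,\dots,a_D)=\partial_{a_1}\cdots\partial_{a_D}h_j(z,c)$$
is independent of $c$ and additive in each argument. We claim that it is zero.

Choose a set $J\subseteq[K]\setminus\{i\}$ of $d+1$ parts containing $j$. Choose distinct sites $z_l\ne z_0$ for $l\in J$, with $z_j=z$. Let $P_l$, for $l\in J$, be the Lagrange basis polynomials for these sites. Give the two remaining parts further distinct sites $x,x'\ne z_0$. Then $C'$ contains
$$\bigl((P_l(x))_{l\in J},-1,0\bigr)\quad\text{and}\quad\bigl((P_l(x'))_{l\in J},0,-1\bigr).$$
In (5), take $u^1$ to be $a_1$ times the first vector, and take $u^2,\dots,u^D$ to be $a_2,\dots,a_D$ times the second. The two terms outside $J$ vanish, leaving
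$$\sum_{l\in J}B_{l,z_l}\bigl(a_1P_l(x),\,a_2P_l(x'),\dots,a_DP_l(x')\bigr)=0.$$

Keep $x',a_2,\dots,a_D$ fixed, and vary $x$ and $a_1$. There are $q-d-3\ge d+1$ choices for $x$, so the vectors $(a_1P_l(x))_{l\in J}$ generate $F^J$ additively. By additivity we may replace this vector by any vector supported on $j$. Since $P_j(x')\ne0$, we obtain $B_{j,z}=0$, as claimed.

Thus all second differences vanish. It follows that $\theta_{j,z}(c)=h_j(z,c)-h_j(z,0)$ is additive in $c$, and so $p\,\theta_{j,z}=0$.

(a) Take distinct parts $j,l\ne i$ and a site $z'\notin\{z,z_0\}$. Some allowed set contains $y$, $(j,z,c)$ and $(l,z',0)$. Exchanging the sites and labels of parts $j$ and $l$ gives another allowed set, so
$$h_j(z,c)+h_l(z',0)=h_j(z',0)+h_l(z,c).$$
Subtracting the case $c=0$ gives $\theta_{j,z}=\theta_{l,z}$. The vector in (a) therefore has image $(K-1)\theta_{j,z}(c)=0$.

(b) The element $H_j(z)=p\,h_j(z,c)$ does not depend on $c$. Also $\sum_{j\ne i}H_j(z_j)=0$ for all choices of distinct sites $z_j\ne z_0$. Changing one site shows that each $H_j$ is constant, and these constants sum to zero. So $p$ times any $y$-balanced integer vector has image zero. ∎

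**Lemma 7.** *For the line template there is a positive integer $N$ such that every balanced vector with entries divisible by $N$ lies in $\Lambda$.*

*Proof.* As in Lemma 4, it suffices to show that balanced vectors lie in the real span of $\Lambda$. Let $g$ be a real function on admissible pairs whose sum over the pairs in each allowed set is zero. We must show that $g$ is orthogonal to every balanced vector.

*First, $g$ sums to zero on every set of types with one type in each part and distinct sites.* For distinct sites $z_1,\dots,z_K$, define
$$\Gamma(c)=\sum_{i<j}g\bigl((i,z_i,c_i),(j,z_j,c_j)\bigr),\qquad c\in F^K.$$
The Fourier expansion of $\Gamma$ involves only characters $\psi(\alpha\cdot c)$ with $|\operatorname{supp}\alpha|\le2$. The function $\Gamma$ vanishes on the subspace defined by (4). Two characters agree on that subspace exactly when $\alpha-\alpha'=(P(z_l))_{l\in[K]}$ for some $P$ of degree at most $d$.

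A nonzero such $P$ has at most $d=K-4$ roots. So for $\alpha\ne\alpha'$, agreement forces $\alpha$ and $\alpha'$ to have disjoint supports of size two, and forces $P$ to vanish at the other $d$ sites. If $\operatorname{supp}\alpha=\{i,j\}$, this implies
$$\frac{\alpha_i}{\alpha_j}=\prod_{l\in J}\frac{z_i-z_l}{z_j-z_l}\quad\text{for some }d\text{-set }J\subseteq[K]\setminus\{i,j\}.\tag{6}$$

The Fourier coefficient of $\Gamma$ at this $\alpha$ depends on the sites only through $z_i$ and $z_j$. We can choose the other sites one at a time so that (6) fails for every $J$. Indeed, $x\mapsto(z_i-x)/(z_j-x)$ is injective, so each choice must avoid at most $K+2^{K-3}<q$ values. By linear independence of characters, the coefficient at $\alpha$ is zero.

Characters with support of size at most one agree with no other character in the expansion, so their coefficients are zero too. Thus $\Gamma\equiv0$ for every choice of distinct sites, as required.

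*Next, we determine $g$.* An alternating sum over four sets that agree outside parts $i$ and $j$ gives
$$g(y_1,y_2)-g(y_1',y_2)-g(y_1,y_2')+g(y_1',y_2')=0$$
for $y_1,y_1'\in T_i$ and $y_2,y_2'\in T_j$, whenever the four pairs are admissible. So $g(y_1,y_2)-g(y_1',y_2)$ does not depend on $y_2$.

Any three types in $T_i$ are admissible with a common type in $T_j$. Hence this difference has the form $\gamma_j(y_1)-\gamma_j(y_1')$, and we can write
$$g(y,y')=\gamma_j(y)+\gamma_i(y')\qquad(y\in T_i,\ y'\in T_j).$$
For $y\in T_i$, put $\gamma(y)=\sum_{j\ne i}\gamma_j(y)$. Then $\gamma$ sums to zero on every set with one type in each part and distinct sites. Therefore $\gamma$ is constant on each part, and the $K$ constants sum to zero.

Finally, let $w$ be balanced, and let $D(y)$ be the common value of $\sum_{y'\in T_j}w(y,y')$. The total $\sum_{y\in T_i}D(y)$ is independent of $i$. Hence $\langle g,w\rangle=\sum_y\gamma(y)D(y)=0$. ∎

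## 5. Proof of Theorem 2

Fix a multiple $N$ of $p$ for which both Lemma 4(b) and Lemma 7 hold. Put $L=(K-1)N$ and $M=qL$. All implied constants depend only on $K$.

### 5.1 The target

Let $a=\lfloor\frac13\log_qn\rfloor$ and $Z=F^a$, so that $|Z|\le n^{1/3}$. Let $\mathcal P$ be the space of polynomials over $F$ in $a$ variables of total degree at most $d$. Since $d<q$, the evaluation maps $\mathrm{ev}_z$, for $z\in Z$, span the dual space $\mathcal P^*$.

The *weight* of an element of $\mathcal P^*$ is the least number of scalar multiples of evaluation maps whose sum is that element. Choose $\tau\in\mathcal P^*$ of maximum weight $t$. At most $q^{(a+1)t}$ elements have weight at most $t$, while $\dim\mathcal P^*=\binom{a+d}d$. Hence
$$\frac{a^{d-1}}{d!}\le\frac1{a+1}\binom{a+d}d\le t\le\binom{a+d}d.\tag{7}$$
In particular, $t\to\infty$ as $n\to\infty$.

Write $\tau=\sum_z\tau_z\,\mathrm{ev}_z$, where $W=\{z:\tau_z\ne0\}$ has size $t$. Define integer-valued functions on $F$ by
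$$\varepsilon_z(c)=\mathbf 1[c=\tau_z]-\mathbf 1[c=0].$$
Each $\varepsilon_z$ has sum zero, and $\varepsilon_z\equiv0$ for $z\notin W$.

### 5.2 The points

Let $s$ be the least integer with $s\ge\max(u_0,M^2)$ and $s\equiv n\pmod M$. Let $v$ be the least integer with $v\ge\sqrt t$ and $v\equiv1\pmod M$. Put $e=sv$. Then
$$s=O(1),\qquad e=\Theta(\sqrt t),\qquad e\equiv s\equiv n\pmod M.$$
Write $n-e=q\sum_{z\in Z}m_z$, where the $m_z$ are multiples of $L$ that differ by at most $L$. With $m=n/q^{a+1}$, we have $m_z=(1+o(1))m$ and $e+|Z|=o(m)$.

Each of the $K$ parts has $e$ *special* points. For each $z\in Z$ and $c\in F$, it also has $m_z$ *ordinary* points with site $z$ and label $c$.

For each $z\in W$, select a set $Y_z$ of points at site $z$, consisting of $L$ points of each label in each part. In each part, change the label of one point of $Y_z$ from $0$ to $\tau_z$. For $z\notin W$, put $Y_z=\varnothing$. Call the ordinary points outside the sets $Y_z$ *bulk* points.

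Each part now has $m_z+\varepsilon_z(c)$ points with site $z$ and label $c$. Define $f(x)=c\,\mathrm{ev}_z$ for such a point, and $f(x)=0$ for special points. Since $p\mid m_z$ and $K\equiv1\pmod p$,
$$\sum_xf(x)=K\tau=\tau.$$

**Proposition 8.** *For large $n$ there is a $\mathrm{TD}(K,n)$ on these points in which every block without a special point has $\Delta(B)=0$.*

This proposition implies Theorem 2. Consider $n-\delta$ disjoint blocks. They leave $K\delta$ points uncovered, and at most $Ke$ of them contain a special point. Equation (1) therefore expresses $\tau$ as a sum of at most $K\delta+K^2e$ multiples of evaluation maps. Hence $t\le K\delta+K^2e$. By (7),
$$\delta\ge\frac tK-O(\sqrt t)=\Omega\bigl((\log n)^{d-1}\bigr)=\Omega\bigl((\log n)^{k-3}\bigr).$$

### 5.3 Proof of Proposition 8

We cover the pairs of points in different parts in three steps.

#### Step 1: pairs of special points, and pairs within each $Y_z$

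Replace each point of a $\mathrm{TD}(K,v)$ by $s$ points. This decomposes the complete $K$-partite graph on the special points into $v^2\ge t$ complete $K$-partite graphs with parts of size $s$. Assign a different one of these graphs to each $z\in W$, and call its vertex set $S_z$. Fill each unassigned graph with a $\mathrm{TD}(K,s)$.

For $z\in W$, place a $\mathrm{TD}(K,s+M)$ on $S_z\cup Y_z$ so that no block lies inside $Y_z$. To see that this is possible, choose $M$ points in each of the first two parts of any such design. Only $M^2\le s$ blocks meet both chosen sets, so we can choose $M$ points of the third part that avoid all these blocks. Choose $M$ points arbitrarily in each other part, and identify the chosen points with $Y_z$.

Every block in this step contains a special point. For $z\notin W$, let $S_z$ be any set consisting of $s$ special points from each part.

#### Step 2: pairs of ordinary points with different sites

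Each such pair determines a unique affine line $\ell$ in $Z$. Let $G_\ell$ be the graph of the pairs that determine $\ell$. Identify $\ell$ with $F$ by an affine parametrisation, so that $G_\ell$ has types in the line template. A polynomial in $\mathcal P$ restricts to a polynomial of degree at most $d$ on $\ell$. Hence every allowed clique has $\Delta=0$.

For a type $y=(i,z,c)$, write $\varepsilon(y)=\varepsilon_z(c)$. Let $\varepsilon^y$ be the restriction of $\varepsilon$ to the types admissible with $y$. This vector is $y$-balanced, and it lies in $\Lambda_y$ by Lemma 6(a).

The graph $G_\ell$ is balanced. For admissible $y,y'$ and a vertex $x$ of type $y$,
$$w(G_\ell)(y,y')\equiv\varepsilon(y)\varepsilon(y'),\qquad \nu_{G_\ell}(x)\equiv\varepsilon^y\pmod N.\tag{8}$$
We cancel the first residue using a bounded number of blocks through special points.

Introduce an extra symbol $*_j$ for each part $j$. A *starred set* consists of one symbol $*_j$ and one type from each other part, these types having distinct sites.

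For each $i<j$ and each ordered pair of distinct sites $z,z'$, choose a starred set with site $z$ in part $i$ and site $z'$ in part $j$. Vary its labels $c,c'$ in these two parts, and give each resulting set the coefficient $\varepsilon_z(c)\varepsilon_{z'}(c')$. Let $\beta$ be the sum of all these signed families.

Since each $\varepsilon_z$ has sum zero, each family contributes only to pairs between its two varied parts. So the total coefficient of the sets containing an admissible pair $\{y,y'\}$ is $\varepsilon(y)\varepsilon(y')$. The total coefficient of the sets containing a pair $\{*_j,y\}$ is zero.

Choose a constant multiple $R$ of $N$, independent of $\ell$, with $R\ge\max|\beta|$. List each starred set $A$ exactly $R+\beta(A)$ times. This gives a list $A_1,\dots,A_b$ with $b=O(1)$ and the following properties.

- Each admissible pair $\{y,y'\}$ occurs $\varepsilon(y)\varepsilon(y')$ times modulo $N$.
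- Each pair $\{*_j,y\}$ with $y\notin T_j$ occurs exactly $\rho$ times, where $\rho$ is a constant multiple of $N$.

Choose a constant $r\equiv1\pmod N$ that exceeds $Kb$ for every line. For each $A_l=\{y_1,\dots,y_K\}$, indexed by part, and each $x\in\mathbb Z_r$, form the block
$$\{(y_i,\,x+li):i\in[K]\}.$$
No pair occurs in two of these blocks. Indeed, the difference $l(j-i)$ between the second coordinates in parts $i<j$ determines $l$, and then $x$ is determined. Also, each point $(y,x)$ lies in exactly one block for each $A_l$ containing $y$.

Identify the points $(*_j,x)$ with $r$ *reserved* special points in part $j$, using the same reserved points for all lines. Identify the other points $(y,x)$ with distinct bulk points of type $y$, using disjoint sets of bulk points for different lines. This is possible because each site lies on at most $|Z|=o(m)$ lines.

Add all these blocks to the design. Each has exactly one special point, and its other points are bulk points. So they repeat no pair from Step 1 or from another line.

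Let $G_\ell'$ be the uncovered part of $G_\ell$. A vertex of type $y$ used in these blocks loses $|\{l:y\in A_l\}|-\rho$ neighbours in each other part. Hence $G_\ell'$ is balanced.

The vector of neighbours lost by such a vertex is congruent to $\varepsilon(y)\varepsilon^y$ modulo $N$. By (8), each neighbour vector of $G'_\ell$ is therefore congruent modulo $N$ to an integer multiple of the appropriate $\varepsilon^y$. By Lemma 6, it lies in $\Lambda_y$. Moreover,
$$w(G_\ell')(y,y')\equiv(1-r)\,\varepsilon(y)\varepsilon(y')\equiv0\pmod N,$$
so $w(G_\ell')\in\Lambda$ by Lemma 7.

Only $O(1)$ edges were removed from $G_\ell$. Lemma 3 therefore decomposes $G_\ell'$ into allowed cliques, which we add to the design.

#### Step 3: the remaining pairs

For $z\in Z$, let $G_z$ be the graph of uncovered pairs in different parts, on the ordinary points at site $z$ together with all special points. These graphs partition the remaining pairs.

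We apply the zero-sum template to $G_z$. For this purpose only, give temporary labels to the special points. Give label $0$ to the points of $S_z$. In each part, distribute the other special points equally among the $q$ labels, with all reserved points receiving label $0$. This is possible because $(e-s)/q$ is a multiple of $L$ and tends to infinity.

Step 2 affected $G_z$ as follows. Each bulk point used there lost $\rho$ neighbours of label $0$ in each other part. Each reserved point lost, for each line through $z$, exactly $\rho$ bulk neighbours of each type in each other part. These losses are balanced and divisible by $N$.

Apart from these losses, the neighbours in each other part are as follows.

| Vertex | Neighbours in another part | Number with label $c'$, modulo $N$ |
|---|---|---|
| bulk | all vertices | $\varepsilon_z(c')+s\,\mathbf 1[c'=0]$ |
| in $Y_z$ | bulk points, and special points outside $S_z$ | $0$ |
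| in $S_z$ | bulk points | $0$ |
| special, outside $S_z$ | ordinary points | $\varepsilon_z(c')$ |

Thus $G_z$ is balanced. A bulk point with label $c$ has defect $sc+(K-1)\tau_z=nc$. Every other point has defect $0$ or $(K-1)\tau_z$, and the latter is also $0$.

Every edge of $G_z$ either meets the bulk or joins $Y_z$ to a special point outside $S_z$. The number of bulk points of each type is divisible by $L$, and so is the number of special points of each type outside $S_z$. Hence $N$ divides $w(G_z)$.

Now construct a repair system for the bulk points at site $z$. Form bodies and batches as in the proof of Theorem 1. Distribute the batches as evenly as possible among the non-reserved special points of the required types, which serve as helpers. All the required edges are present in $G_z$. The cliques are edge-disjoint because the bodies are disjoint and contain no helpers. Each helper loses $O(m/e)=o(m)$ edges.

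Add these cliques to the design. Each contains a special point.

By Lemma 5, the remaining graph $G_z'$ is balanced, all its defects vanish, and $N$ divides $w(G_z')$. It has $(1+o(1))m$ vertices of each type, and each vertex misses $O(e+|Z|+m/e)=o(m)$ admissible edges. By Lemmas 3 and 4, it decomposes into cliques with label sum zero. Add these to the design.

If one of these last cliques has no special point, then all its points have site $z$. Its $\Delta$-value is then $\bigl(\sum_ic_i\bigr)\mathrm{ev}_z=0$.

Every pair of points in different parts is now covered exactly once, and every block without a special point has $\Delta=0$. This proves Proposition 8, and with it Theorem 2. ∎

## 6. Remaining questions

For $k=2$ and $k=3$, Theorem 1 gives maximal sets of every large order. We have not decided whether these can always be chosen to have no common transversal. For $k\ge4$, the largest number of rows that a maximum common partial transversal can miss lies between $\Omega((\log n)^{k-3})$ and the polynomial bound of [10]. It would be interesting to know whether it is polylogarithmic in $n$.

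## References

1. N. Alon, J. H. Kim and J. Spencer, Nearly perfect matchings in regular simple hypergraphs, *Israel J. Math.* 100 (1997).
2. R. H. Bruck, Finite nets I: numerical invariants, *Canad. J. Math.* 3 (1951).
3. N. J. Cavenagh and I. M. Wanless, Latin squares with no transversals, *Electron. J. Combin.* 24 (2017).
4. S. Chowla, P. Erdős and E. G. Straus, On the maximal number of pairwise orthogonal Latin squares of a given order, *Canad. J. Math.* 12 (1960).
5. C. J. Colbourn and J. H. Dinitz (eds.), *Handbook of Combinatorial Designs*, 2nd ed., Chapman & Hall/CRC, 2007, Chapter III.3.
6. P. Danziger, I. M. Wanless and B. S. Webb, Monogamous latin squares, *J. Combin. Theory Ser. A* 118 (2011).
7. D. A. Drake, G. H. J. van Rees and W. D. Wallis, Maximal sets of mutually orthogonal Latin squares, *Discrete Math.* 194 (1999).
8. J. Egan and I. M. Wanless, Enumeration of MOLS of small order, *Math. Comp.* 85 (2016); arXiv:1406.3681.
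9. A. B. Evans, Latin squares without orthogonal mates, *Des. Codes Cryptogr.* 40 (2006).
10. D. Y. Kang, D. Kühn, A. Methuku and D. Osthus, New bounds on the size of nearly perfect matchings in almost regular hypergraphs, arXiv:2010.04183.
11. P. Keevash, The existence of designs II, arXiv:1802.05900.
12. P. Keevash, Coloured and directed designs, arXiv:1807.05770.
13. R. Montgomery, A proof of the Ryser–Brualdi–Stein conjecture for large even $n$, arXiv:2310.19779.
14. I. M. Wanless and B. S. Webb, The existence of latin squares without orthogonal mates, *Des. Codes Cryptogr.* 40 (2006).
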